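\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Busemann's intersection inequality and lunes]
{Busemann's intersection inequality in the spherical space: extremality of lunes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dann, Kim and Yaskin asked whether lunes maximize $\int_{S^{n-1}}\vol(K\cap\xi^\perp)^n d\xi$ among origin-symmetric convex bodies of a given volume in the hemisphere $\mathbb S^n_+$, $n\ge3$. We prove that lunes are the only maximizers for every volume if $n$ is large enough, and for every $n\ge 3$ if $K$ fills a large enough fixed fraction of the hemisphere. We also find the best constant in Busemann's inequality for star bodies in $\mathbb S^n_+$.
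\end{abstract}

\maketitle

\section{Introduction}

For a star body $K$ in $\mathbb R^n$, Busemann's intersection inequality \cite{Bu}, \cite{Ga} reads
\begin{equation}\label{BI}
\int_{S^{n-1}}|K\cap\xi^\perp|^n\,d\xi\le c_n|K|^{n-1},
\end{equation}
where the constant $c_n$ is such that centered balls give equality.

Dann, Kim and Yaskin \cite{DKY} considered the same integral in the hyperbolic space and in the hemisphere $\mathbb S^n_+$. They solved the hyperbolic maximization problem completely. In $\mathbb S^2_+$ they proved that the maximizers among origin-symmetric convex bodies of a given area are lunes. In $\mathbb S^n_+$, $n\ge3$, they showed that centered balls are not maximizers, obtained \eqref{BI} with the constant $2^{n-1}c_n$, and asked whether lunes are again extremal. Explicitly, the question is whether every origin-symmetric convex body $K\subset\mathbb S^n_+$ satisfies
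\begin{equation}\label{main}
\int_{S^{n-1}}\vol(K\cap\xi^\perp)^n d\xi\le
\frac{|S^{n-2}||S^{n-1}|^n}{\pi^n}\int_0^\pi\arctan^n\Big(\frac{\tan w}{\sin\phi}\Big)\sin^{n-2}\phi\,d\phi,
\end{equation}
where $w=\pi\,\vol(K)/|S^n|$. To our knowledge this has not been established in any dimension $n\ge 3$ for any nontrivial volume.

We show that there are absolute constants $n_0$ and $v_0<1$ such that \eqref{main} holds for all volumes when $n\ge n_0$ (Theorem \ref{th:high}), and for all $n\ge3$ when $\vol(K)\ge v_0\vol(\mathbb S^n_+)$ (Theorem \ref{th:large}). In both cases only lunes give equality, and we obtain a stability estimate. We do not compute $n_0$, and the question stays open for smaller volumes in the finitely many dimensions $3\le n<n_0$. Two further results hold in all dimensions $n\ge 3$ and for all volumes. Lunes are strict local maximizers (Theorem \ref{th:local}), and no star body violates \eqref{main} by more than the factor $\pi/\sqrt6<1.29$ (Theorem \ref{th:const}). The latter theorem also replaces $2^{n-1}c_n$ by the best constant, which is of order $\sqrt n\,c_n$.

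The proofs are Gaussian. In high dimensions the integral is governed by the determinant of a covariance matrix, and we show that lunes minimize this determinant. Several ideas come from earlier work. Gaussian mixtures were applied to convex sets in the hemisphere by Eskenazis, Nayar and Tkocz \cite{ENT}. Comparing a symmetric convex set with a strip by means of its inradius and its parallel sections follows Lata{\l}a and Oleszkiewicz \cite{LO}. Lemma \ref{lem:sample} is an $L^2$ variant of the theorem of Klartag and Regev \cite{KR} on sampling by random equators. For functional forms and other extensions of \eqref{BI}, see \cite{Ru} and \cite{Ya}.

\section{Preliminaries}

We write the points of $\mathbb S^n_+$ as $(x,t)\in\mathbb R^n\times[0,\infty)$, with the origin at $(0,1)$, and always assume $n\ge3$. A star body $K$ has a continuous radial function $\rho_K:S^{n-1}\to(0,\pi/2]$. If $h$ is the $1$-homogeneous extension of $\cot\rho_K$, then
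$$K=\{(x,t)\in\mathbb S^n_+:\ h(x)\le t\}.$$
The body $K$ is origin-symmetric and convex exactly when $h$ is a seminorm. It is a {\em lune} of half-width $w\in(0,\pi/2]$ if $h(x)=|\langle x,e\rangle|\cot w$ for a unit vector $e$. With $\sigma$ the uniform probability measure on $S^{n-1}$, put
$$v=\frac{\vol(K)}{\vol(\mathbb S^n_+)},\qquad
\Lambda(K)=\int_{S^{n-1}}\Big(\frac{\vol(K\cap\xi^\perp)}{\vol(\mathbb S^{n-1}_+)}\Big)^n d\sigma(\xi).$$
A lune has $v=2w/\pi$. Its section by $\xi^\perp$ is a lune of half-width $\arctan(\tan w/\sin\phi)$, where $\phi$ is the angle between $\xi$ and $e$. Hence lunes give equality in \eqref{main}.

The letters $c,C$ denote positive absolute constants, unless stated otherwise. Let $G=(G_1,G')$ be a standard Gaussian vector in $\mathbb R\times\mathbb R^{n-1}$ with law $\gamma$, and let $g$ be an independent standard normal variable. For a function $u$ on $\mathbb R^n$, $\E u$ and $\|u\|_q$ refer to $\gamma$. We use the following standard facts; see \cite{Bo}, and \cite{BL} for (G2).
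\begin{enumerate}
\item[(G1)] A seminorm $h$ satisfies $\|h\|_6\le C\,\E h$, and hence $\gamma\{h\ge\frac12\E h\}\ge c$.
\item[(G2)] If $u$ is even and log-concave, the probability measure proportional to $u\,d\gamma$ has covariance at most $I$.
\item[(G3)] A quadratic polynomial $Y$ satisfies $\|Y\|_q\le(q-1)\|Y\|_2$ for $q\ge2$.
\item[(G4)] For Lipschitz $u_1,u_2$ we have $\mathrm{Cov}(u_1,u_2)=\int_0^1\E\langle\nabla u_1(G),\nabla u_2(G_\rho)\rangle d\rho$, where $G_\rho$ is a $\rho$-correlated copy of $G$. In particular, $\Var\, u\le\E|\nabla u|^2$.
\end{enumerate}

For $s\ge0$ let $\beta(s)=\mathbb P(|g|\ge s)$ and $\varphi(s)=-\beta'(s)=\sqrt{2/\pi}\,e^{-s^2/2}$. The function $\beta$ is convex and log-concave. Craig's formula \cite{Cr} states that
\begin{equation}\label{craig}
\beta(s)=\E\, e^{-\lambda s^2/2},\qquad \lambda=\sin^{-2}\phi,\quad \phi\text{ uniform on }(0,\pi/2).
\end{equation}
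Note that $\lambda\ge1$. For continuous $u$ of polynomial growth set $Ru(\xi)=\E u(P_\xi G)$, where $P_\xi$ is the orthogonal projection onto $\xi^\perp$. The direction of $(G,|g|)$ is uniform on $\mathbb S^n_+$, and likewise in each section. Therefore, with $F=\beta\circ h$,
$$v=\E F,\qquad \Lambda(K)=\int(RF)^n\,d\sigma.$$

\begin{Lem}\label{lem:transp}
Let $\theta$ be uniform on $S^{n-1}$. Given $\theta$, let $X_1,\dots,X_n$ be the rows of a square matrix whose columns are independent standard Gaussian vectors in $\theta^\perp$. Then
$$\int\prod_{i=1}^nRu_i\,d\sigma=\E\prod_{i=1}^nu_i(X_i).$$
\end{Lem}

\proof The left side is the same expectation for the transposed matrix. The laws of both matrices are invariant under left and right multiplication by orthogonal matrices, and their singular values agree. So the laws coincide. \qed

\medskip
Given $\theta$, the vector $X_i$ is distributed as $\alpha_iG$, where $\alpha_i=\sqrt{1-\theta_i^2}$.

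\begin{Lem}\label{lem:sample}
Let $T(u)=\E[u(G)(n-|G|^2)]$. For $1\le q\le n$,
$$\Big\|Ru-\E u-\frac{T(u)}{2n}\Big\|_{L^q(\sigma)}\le C\,\frac qn\,\|u\|_2.$$
\end{Lem}

\proof We may assume $q\ge2$. For uniform $\xi$, the density of $P_\xi G$ with respect to $\gamma$ is a multiple of $1/|x|\in L^2(\gamma)$. Thus $R$ is bounded from $L^2(\gamma)$ to $L^1(\sigma)$, and by Fatou's lemma it suffices to treat polynomials $u$. In terms of the Hermite polynomials $H_j$,
$$Ru(\xi)=\sum_{j\text{ even}}\frac{H_j(0)}{j!}\,\E\big[u(G)H_j(\langle G,\xi\rangle)\big].$$
The terms $j=0,2$ add up to $\E u+T(u)/2n-Y(\xi)$, where $Y$ is the orthogonal projection of $u$ onto the traceless quadratic forms. By homogeneity and (G3), $n\|Y\|_{L^q(\sigma)}\le\|Y\|_q\le q\|u\|_2$.

Let $R_4u$ be the sum of the other terms. The functions $H_j(\langle G,\xi\rangle)$ and $H_l(\langle G,\eta\rangle)$ have inner product $\delta_{jl}\,j!\langle\xi,\eta\rangle^j$, and
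$$\sum_{j\ge4}\frac{H_j(0)^2}{j!}t^j=\frac1{\sqrt{1-t^2}}-1-\frac{t^2}2\le k(t):=\frac{t^4}{\sqrt{1-t^2}}.$$
The Cauchy--Schwarz inequality and Young's inequality for integral operators give
\begin{align*}
\Big|\int fR_4u\,d\sigma\Big|^2&\le\|u\|_2^2\iint|f(\xi)f(\eta)|\,k(\langle\xi,\eta\rangle)\,d\sigma d\sigma\\
&\le\|u\|_2^2\,\|f\|_{L^{q/(q-1)}(\sigma)}^2\|k(\xi_1)\|_{L^{q/2}(\sigma)}.
\end{align*}
Since $q\le n$,
$$\int k(\xi_1)^{q/2}d\sigma\le C\sqrt n\int_0^1t^{2q}(1-t^2)^{(n-6)/4}dt\le(Cq/n)^q.$$
Here we use $(1-t^2)^{(n-6)/4}\le e^{-nt^2/8}$ if $n\ge12$, and $(n-6)/4\ge-3/4$ otherwise. By duality $\|R_4u\|_{L^q(\sigma)}\le C(q/n)\|u\|_2$. \qed

\begin{Lem}\label{lem:binom}
Let $s>1$, $B\ge1$ and $C_s=es/(s-1)$. Suppose that $p\ge0$, $\int p^{sn}d\sigma\le B$, and $\|f\|_{L^q(\sigma)}\le\delta q/n$ for $1\le q\le n$, where $C_s\delta\le1/2$. Then for $m\ge1$
$$\Big|\int(p+f)^nd\sigma-\sum_{j<m}\binom nj\int p^{n-j}f^jd\sigma\Big|\le2B(C_s\delta)^m.$$
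\end{Lem}

\proof For $1\le j\le n$ take $q=\min\{n,js/(s-1)\}$. If $j<n$, then $(n-j)q/(q-j)\le sn$. H\"older's inequality gives $\int p^{n-j}|f|^jd\sigma\le B(\delta q/n)^j$, and this is also true for $j=n$. As $\binom nj\le(en/j)^j$, the $j$th term of the binomial expansion is at most $B(C_s\delta)^j$ in absolute value. \qed

\begin{Lem}\label{lem:finite}
For $B\ge2$ there is $\kappa\in(0,1)$, depending only on $B$, with the following property. If $0\le u\le B$, $\E u=1$, and $u$ depends only on the first $k$ coordinates, then
$$Ru(\xi)\le(1-|y|^2)^{-\kappa/2},\qquad y=(\xi_1,\dots,\xi_k).$$
If $k=1$ and $1<s<1/\kappa$, then $\int(Ru)^{sn}d\sigma$ is bounded in terms of $B$ and $s$.
\end{Lem}

\proof If $1-|y|^2\le B^{-4}$, then $Ru\le B\le(1-|y|^2)^{-1/4}$. Otherwise we use the formula
\begin{equation}\label{Rfinite}
Ru(\xi)=(1-|y|^2)^{-1/2}\,\E\Big[u(G)\exp\Big(-\frac{\langle G,y\rangle^2}{2(1-|y|^2)}\Big)\Big],
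\end{equation}
which holds because the first $k$ coordinates of $P_\xi G$ have covariance $I-yy^T$. For $y\ne0$ the set $\{|\langle x,y\rangle|\le|y|/2B\}$ has $u\,d\gamma$-measure at most $1/2$. So the expectation is at most $e^{-c_B|y|^2}\le(1-|y|^2)^{c_BB^{-4}}$ for some $c_B>0$. This proves the first claim. For large $n$ the second follows by integration against the density of $\xi_1$, which is at most $C\sqrt n(1-y^2)^{(n-3)/2}$. For bounded $n$ use $Ru\le B$. \qed

\medskip
We now fix the notation for an origin-symmetric convex body $K$. Let $r=\min\rho_K$ and
$$w=\frac{\pi v}2,\qquad b=\cot r,\qquad b_0=\cot w.$$
Then $h$ is $b$-Lipschitz. Choose coordinates so that $h(e_1)=b$, and put $h_\perp(x')=h(0,x')$ and $M=\E h_\perp(G')$. The only subgradient of $h$ at $e_1$ is $be_1$. Together with the triangle inequality this gives
\begin{equation}\label{axis}
b|x_1|\le h(x)\le b|x_1|+h_\perp(x'),\qquad h_\perp(x')\le2h(x).
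\end{equation}
Thus $K$ lies in a lune of half-width $r$, and $r>w$ unless $K$ is a lune. Define $\eps=0$ for lunes, and otherwise
$$\eps=1-\frac b{b_0}=1-\frac{\tan w}{\tan r}\in(0,1).$$
Let $L$ be the lune given by $h_0=b_0|x_1|$, which has the volume of $K$, and let $F_0=\beta\circ h_0$. Our aim is the following strong form of \eqref{main}:
\begin{equation}\label{stable}
\Lambda(K)\le(1-c\,\eps\cos^2w)\,\Lambda(L).
\end{equation}
In proving it we always assume that $K$ is not a lune.

Let $\Sigma$ be the covariance matrix of the probability measure $v^{-1}F\,d\gamma$. By (G2), $\Sigma\le I$. For $L$, polar coordinates in the $(x_1,t)$-plane show that this matrix is $\mathrm{diag}(D,1,\dots,1)$, where
$$D=D(w)=1-\frac{\sin2w}{2w}\le\frac{\pi^2v^2}6.$$
Differentiation shows that $D$ and $D/w$ increase on $(0,\pi/2)$. We also have
\begin{equation}\label{omega}
1-\frac D{\sin^2w}=\omega(w)(1-D),\qquad\omega(w)=\frac{\sin w-w\cos w}{\sin^3w}.
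\end{equation}
The function $\omega$ increases from $1/3$ to $1$, because the derivatives of its numerator and denominator have the increasing ratio $2w/(3\sin2w)$.

To treat small volumes uniformly we stretch the first coordinate by the factor $1/\sin r$. The image of $v^{-1}F\,d\gamma$ is $u\,d\gamma$, where
\begin{equation}\label{rescale}
u=\frac1\mu\,\beta(\tilde h)\,e^{a^2x_1^2/2},\quad\tilde h(x)=h(x_1\sin r,x'),\quad a=\cos r,\quad\mu=\frac v{\sin r}.
\end{equation}
By \eqref{axis}, $a|x_1|\le\tilde h\le a|x_1|+h_\perp$. Since $\beta(s)\le e^{-s^2/2}$, we get $u\le1/\mu$ and $\mu\le1$. Jensen's inequality gives $\mu\ge\beta(1+M)$. Moreover,
\begin{equation}\label{lip}
|\beta(s)-\beta(s')|\,e^{a^2x_1^2/2}\le|s-s'|\qquad\text{for }s,s'\ge a|x_1|.
\end{equation}
Up to the factor $\sqrt{2\pi}$, $Ru(\xi)$ is the density at zero of the image of $u\,d\gamma$ under $\langle\cdot,\xi\rangle$. This density is homogeneous of degree $-1$ in $\xi\in\mathbb R^n\setminus\{0\}$, so a linear change of variables yields
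\begin{equation}\label{affine}
\int(RF)^nd\sigma=\frac{v^n}{\sin r}\int(Ru)^nd\sigma.
\end{equation}
The same rule applies to a product of $n$ different transforms.

\section{Busemann's intersection inequality in $\mathbb S^n_+$: the best constant}

\begin{Thm}\label{th:const}
Every star body $K\subset\mathbb S^n_+$ satisfies $\Lambda(K)\le v^{n-1}$, that is,
$$\int_{S^{n-1}}\vol(K\cap\xi^\perp)^nd\xi\le\frac{|S^{n-1}|^{n+1}}{2|S^n|^{n-1}}\,\vol(K)^{n-1},$$
and equality holds exactly for $K=\mathbb S^n_+$. The lune $L$ of the same volume satisfies
\begin{equation}\label{lunelow}
\Lambda(L)\ge\frac{v^n}{\sqrt D}\ge\frac{\sqrt6}\pi\,v^{n-1}.
\end{equation}
\end{Thm}

\proof Let $Z(\lambda)=\int e^{-\lambda h^2/2}d\gamma$. Consider the star body in $\mathbb R^n$ with radial function $(1+\lambda h^2)^{-1/2}$. Its volume and the volumes of its sections, divided by those of the unit ball, are $Z(\lambda)$ and $R(e^{-\lambda h^2/2})$. By \eqref{craig}, Minkowski's inequality, \eqref{BI} and Jensen's inequality,
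\begin{equation}\label{mink}
\Lambda(K)^{1/n}\le\E\,Z(\lambda)^{1-1/n}\le(\E Z(\lambda))^{1-1/n}=v^{1-1/n}.
\end{equation}
Equality forces $Z$ to be constant, that is, $h=0$. The converse is clear.

For the lune let $\nu_j=(1+\lambda_jb_0^2)^{-1}\le\sin^2w$, with independent copies $\lambda_j$ of $\lambda$. By \eqref{craig}, $\E\nu_j^{1/2}=v$ and $\E\nu_j^{3/2}=vD$. Write $\hat\E$ for the expectation after the law of each $\nu_j$ is reweighted by $\nu_j^{1/2}/v$, so that $\hat\E\nu_j=D$. Lemma \ref{lem:transp} and a Gaussian integration over $\theta^\perp$ give
$$\Lambda(L)=v^n\,\hat\E\Big(\sum_{j=1}^n\theta_j^2\nu_j\Big)^{-1/2},$$
and Jensen's inequality yields \eqref{lunelow}. \qed

\section{Busemann's intersection inequality near a lune}

\begin{Thm}\label{th:local}
There is an absolute constant $\eps_0>0$ such that \eqref{stable} holds for every $n\ge3$ and every origin-symmetric convex body $K\subset\mathbb S^n_+$ with $\eps\le\eps_0$.
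\end{Thm}

We will expand $\Lambda$ around $L$. Two lemmas deal with the linear term, and they need no assumption on $\eps$. A third one controls the remainder.

\begin{Lem}\label{lem:peak}
Let $\ell=\sin w$, let $e$ be a unit vector, and let $\chi$ be a non-increasing function of polynomial growth on $[0,\infty)$. Then
\begin{multline*}
\E\big[\big(\beta(b_0|\langle G,e\rangle|)-F(G)\big)\chi(|\langle G,e\rangle|)\big]\\
\ge c\,v\,\eps\cos w\,\min\{\chi(2\ell)-\chi(3\ell),\ \chi(3\ell)-\chi(4\ell)\}.
\end{multline*}
\end{Lem}

\proof Consider the even function $\psi(z)=\E F(ze+P_eG)$. The function $\varphi\circ\beta^{-1}$ has derivative $\beta^{-1}$, so it is concave. Hence almost everywhere
$$|\psi'(z)|\le b\,\E\varphi(h(ze+P_eG))\le b\,\varphi(\beta^{-1}(\psi(z))).$$
Thus $y=\beta^{-1}\circ\psi$ is $b$-Lipschitz. It follows that $y(z)-b_0z$ decreases on $[0,\infty)$ at rate at least $b_0-b$, and vanishes at some $z_0\ge0$. Since $\E\psi(g)=v=\E\beta(b_0|g|)$, the expectation in the lemma equals
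$$\E\big[\big(\beta(b_0|g|)-\beta(y(|g|))\big)\big(\chi(|g|)-\chi(z_0)\big)\big],$$
and this integrand is non-negative. Let $J=[\ell,2\ell]$ if $z_0\ge3\ell$, and $J=[4\ell,5\ell]$ otherwise. For $z\in J$ we have $b_0z\le5$ and $|y(z)-b_0z|\ge(b_0-b)\ell=\eps\cos w$. So on $J$ the absolute value of the first factor is at least $\varphi(6)\,\eps\cos w$, and that of the second is at least the stated minimum. Finally, $\mathbb P(|g|\in J)\ge c\ell\ge cv$. \qed

\begin{Lem}\label{lem:linear}
We have $\displaystyle n\int(RF_0)^{n-1}R(F-F_0)\,d\sigma\le-c\,v^{n-1}\eps\cos^2w$.
\end{Lem}

\proof By Lemma \ref{lem:transp} the left side is $n\E[(F-F_0)(X_1)\prod_{j\ge2}F_0(X_j)]$. Write $X_1=\alpha_1G$. Given $\theta$ and $X_1$, the first coordinates $X_{j1}$, $j\ge2$, are independent standard normal variables conditioned on $\sum_{j\ge2}\theta_jX_{j1}=-\theta_1\alpha_1G_1$. Apply \eqref{craig} to each $F_0(X_j)$ and integrate these variables. In the notation of the proof of Theorem \ref{th:const}, the left side becomes
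$$nv^{n-1}\,\hat\E\Big[V^{-1/2}\big(\beta(\alpha_1h(G))-\beta(\alpha_1h_0(G))\big)e^{-\theta_1^2(1/V-1)G_1^2/2}\Big],$$
where $V=\alpha_1^{-2}\sum_{j\ge2}\theta_j^2\nu_j$. Here $V$, $\theta_1$ and $G$ are independent. For $s,s_0\ge0$,
$$\beta(\alpha_1s)-\beta(\alpha_1s_0)\le\alpha_1e^{\theta_1^2s_0^2/2}\big(\beta(s)-\beta(s_0)\big),$$
since the left side minus the right side increases for $s<s_0$ and decreases for $s>s_0$. Put $Y=V/\ell^2\in(0,1]$ and $\eta=\theta_1^2(1-Y)/Y$. As $1+b_0^2=\ell^{-2}$, our expression is at most
$$nv^{n-1}\ell^{-1}\,\hat\E\Big[\alpha_1Y^{-1/2}(F-F_0)(G)\,e^{-\eta G_1^2/2\ell^2}\Big].$$
By Lemma \ref{lem:peak}, the mean over $G$ of $(F-F_0)(G)e^{-\eta G_1^2/2\ell^2}$ is never positive, and it is at most $-c\eta v\eps\cos w$ when $\eta\le1$. Keep only the event $\theta_1^2\le Y/n$, on which $\eta\le1$ and $\alpha_1\ge1/2$. The density of $\theta_1$ is at least $c\sqrt n$ there, so for fixed $Y$ the integral of $\theta_1^2$ over this event is at least $cY^{3/2}/n$. We arrive at the bound
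$$-c\,v^n\ell^{-1}\eps\cos w\ \hat\E(1-Y).$$
It remains to note that $v/\ell\ge2/\pi$ and, by \eqref{omega}, $\hat\E(1-Y)=1-D/\ell^2\ge c\cos w$. \qed

\medskip
Let $u_0$ be obtained from $F_0$ by the stretching \eqref{rescale}, with the same $r$. This amounts to replacing $\tilde h$ by $\tilde h_0=a|x_1|/(1-\eps)$. If $\eps\le1/2$, then $\E u_0=1$ gives $\mu\ge\beta(2)$, and so $u_0\le1/\beta(2)$.

\begin{Lem}\label{lem:close}
If $\eps$ is smaller than a suitable absolute constant, then
$$\|u-u_0\|_2+|T(u-u_0)|\le C\eps^{2/3}\cos w.$$
\end{Lem}

\proof Let $d=\tilde h-a|x_1|$, so $0\le d\le h_\perp$. From $\E u=\E u_0$ and \eqref{lip},
$$\E\big[(\beta(a|G_1|)-\beta(\tilde h))e^{a^2G_1^2/2}\big]=\E\big[(\beta(a|G_1|)-\beta(\tilde h_0))e^{a^2G_1^2/2}\big]\le2a\eps.$$
The first integrand is non-negative, and it is at least $\varphi(2)\min\{d,1\}$ when $|G_1|\le1$. As $\tilde h$ is $a$-Lipschitz in $x_1$, the function $d$ does not increase when $x_1$ moves away from $0$. Therefore
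\begin{equation}\label{dmin}
\E\min\{d,1\}\le Ca\eps.
\end{equation}

Let $M'=\min\{M,a\}$. By (G1), the set where $h_\perp(x')\ge M/2$ and $|x_1|\le M'/4a$ has measure at least $cM'/a$. On this set convexity gives
$$d(x_1,x')+d(-x_1,x')\ge2h_\perp(x')-2a|x_1|\ge M'/2.$$
So \eqref{dmin} implies $M'^2\le Ca^2\eps$. For small $\eps$ this means $M\le Ca\sqrt\eps$. Using (G1) again,
$$\E d\le\E\min\{d,1\}+\E h_\perp^2\le Ca\eps,\qquad\|d\|_2\le\|d\|_1^{1/3}\|h_\perp\|_4^{2/3}\le Ca\eps^{2/3}.$$
By \eqref{lip}, $\|u-u_0\|_2\le C\|\tilde h-\tilde h_0\|_2\le Ca\eps^{2/3}$.

Integration by parts in $x'$ gives
$$T(u-u_0)=\E[(u-u_0)(1-G_1^2)]-\E\langle G',\nabla_{x'}u\rangle.$$
By convexity and homogeneity,
$$0\le\langle x',\nabla_{x'}\tilde h\rangle\le\tilde h(x_1,2x')-\tilde h(x_1,x')\le2d(x_1/2,x').$$
Hence $|\E\langle G',\nabla_{x'}u\rangle|\le C\,\E d(G_1/2,G')\le2C\,\E d$. Since $a\le\cos w$, the lemma follows. \qed

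\proof[{\bf Proof of Theorem \ref{th:local}}]
Lemmas \ref{lem:sample}, \ref{lem:finite} and \ref{lem:close} allow us to use Lemma \ref{lem:binom} with $p=Ru_0$, $f=R(u-u_0)$, $\delta=C\eps^{2/3}\cos w$ and $m=2$. Multiply the result by $v^n/\sin r\le v^{n-1}$. Then \eqref{affine} and Lemma \ref{lem:linear} give
$$\Lambda(K)-\Lambda(L)\le v^{n-1}\big(-c\eps+C\eps^{4/3}\big)\cos^2w.$$
Since $\Lambda(L)\le v^{n-1}$, this proves \eqref{stable} for small $\eps$. \qed

\section{Busemann's intersection inequality for large volumes}

\begin{Thm}\label{th:large}
There is an absolute constant $v_0<1$ such that \eqref{stable} holds for every $n\ge3$ and every origin-symmetric convex body $K\subset\mathbb S^n_+$ with $v\ge v_0$. In particular, such bodies satisfy \eqref{main}, with equality only for lunes.
\end{Thm}

As $v\to1$, the first-order term of $\Lambda(K)$ does not depend on the shape of $K$. The second-order term is controlled by the following correlation inequality.

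\begin{Lem}\label{lem:corr}
Let $m=\E h$, $\delta=1-\sqrt{2/\pi}\,b/m\in[0,1]$, and
$$A(\rho)=\E\,h(G)h(G_\rho),\qquad A_0(\rho)=\sqrt{1-\rho^2}+\rho\arcsin\rho.$$
Then $A(\rho)\le m^2\big(A_0(\rho)-c\,\delta^{3/2}\rho^2\big)$ for $|\rho|<1$. For a lune, $A=m^2A_0$.
\end{Lem}

\proof The last statement is the classical formula for two correlated normal variables. Let $h=\sum_jh^{(j)}$ be the Hermite decomposition, in which only even $j$ occur, and let $a_j=\|h^{(j)}\|_2^2$. Then $A(\rho)=\sum a_j\rho^j$, and we may take $0<\rho<1$. The operator $\langle x,\nabla\rangle-\Delta$ multiplies the $j$th component by $j$. So Euler's identity $\langle x,\nabla h\rangle=h$ gives $\Delta h^{(j+2)}=(1-j)h^{(j)}$.

The function $f(x)=\E h(\sqrt\rho\,x+\sqrt{1-\rho}\,G)=\sum\rho^{j/2}h^{(j)}(x)$ is smooth and convex. Hence $\|\nabla^2f\|_{HS}^2\le(\Delta f)^2$. Taking expectations we get
$$\sum j(j-1)a_j\rho^j\le\sum(j-1)^2a_j\rho^{j+2},$$
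that is, $(1-\rho^2)A''+\rho A'-A\le0$. The function $A_0$ solves the corresponding equation. Consequently, for $\Phi=m^2A_0-A$, the function $(\rho\Phi'-\Phi)/\sqrt{1-\rho^2}$ is non-decreasing. It vanishes at $0$, so $\Phi(\rho)/\rho$ is non-decreasing.

Next, $a_2=\frac12\|H\|_{HS}^2$, where $H=\E[h(G)(GG^T-I)]$. Integration by parts gives $\tr H=m$ and, for a unit vector $e$, $\langle He,e\rangle=\E[g\bar h'(g)]$, where $\bar h(z)=\E h(ze+P_eG)$. This function is even, convex and $b$-Lipschitz, so $0\le H\le\sqrt{2/\pi}\,bI$. Thus $a_2\le\frac12(1-\delta)m^2$. Since $A_0\ge1+\rho^2/2$ and $\sum a_j\le Cm^2$,
$$\Phi(\rho)\ge m^2(\delta\rho^2/2-C\rho^4)\ge m^2\delta\rho^2/4\qquad\text{for }\rho\le c\sqrt\delta.$$
For larger $\rho$ the monotonicity of $\Phi(\rho)/\rho$ gives $\Phi(\rho)\ge cm^2\delta^{3/2}\rho$. \qed

\proof[{\bf Proof of Theorem \ref{th:large}}]
By Theorem \ref{th:local} we may assume $\eps\ge\eps_0$. Taking $v_0$ close to $1$ makes $b_0$ small. All error terms below are uniform in $n$ and $K$.

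By (G1), $c\min\{m,1\}\le1-v\le b_0$, so $\|h\|_6\le Cb_0$. Hence
$$\big\|F-1+\sqrt{2/\pi}\,h\big\|_2=O(b_0^3),$$
and the same holds for $L$. Since $\E F=\E F_0$, we get $m=m_0+O(b_0^3)$, where $m_0=\E h_0=\sqrt{2/\pi}\,b_0$. In particular $\delta\ge\eps_0/2$ in Lemma \ref{lem:corr}.

Let $\bar s=\int RF\,d\sigma$, and define $\bar s_0$ likewise for $L$. Then
$$\bar s=\E\beta(\alpha_1h(G))=v+\big(\sqrt{2/\pi}\,m+O(b_0^3)\big)\E(1-\alpha_1),$$
and $\E(1-\alpha_1)\le1/n$. So $\bar s=1+O(b_0)$ and $(\bar s/\bar s_0)^n=1+O(b_0^3)$. Lemma \ref{lem:sample}, applied to $F-1$, to $h$ and to $F-1+\sqrt{2/\pi}\,h$, gives
$$\|RF-\bar s\|_{L^q(\sigma)}\le Cb_0\frac qn,\qquad\Var_\sigma(RF)=\frac2\pi\Var_\sigma(Rh)+O\Big(\frac{b_0^4}{n^2}\Big),$$
as well as $\Var_\sigma(Rh)=O(b_0^2/n^2)$. Expanding to second order by Lemma \ref{lem:binom} with $p=1$, we obtain
\begin{equation}\label{second}
\Lambda(K)=\bar s^{\,n}\Big(1+\frac{n(n-1)}\pi\Var_\sigma(Rh)+O(b_0^3)\Big),
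\end{equation}
and the same formula for $L$. By Lemma \ref{lem:transp},
$$\Var_\sigma(Rh)=\E\Big[\alpha_1\alpha_2A\Big(\frac{\theta_1\theta_2}{\alpha_1\alpha_2}\Big)\Big]-m^2(\E\alpha_1)^2.$$
Since $\E\theta_1^2\theta_2^2=1/(n(n+2))$, Lemma \ref{lem:corr} yields
$$\Var_\sigma(Rh)\le\frac{m^2}{m_0^2}\Var_\sigma(Rh_0)-\frac{cm^2}{n^2}\le\Var_\sigma(Rh_0)-\frac{cb_0^2}{n^2}+O\Big(\frac{b_0^4}{n^2}\Big).$$
Now \eqref{second} gives $\Lambda(K)/\Lambda(L)\le1-cb_0^2+O(b_0^3)$. As $b_0\ge\cos w$, this implies \eqref{stable} for small $b_0$. \qed

\section{Busemann's intersection inequality in high dimensions}

\begin{Thm}\label{th:high}
There is $n_0$ such that \eqref{stable} holds for every $n\ge n_0$ and every origin-symmetric convex body $K\subset\mathbb S^n_+$. In particular, for $n\ge n_0$ inequality \eqref{main} holds for all volumes, with equality only for lunes.
\end{Thm}

The proof rests on three lemmas. The first says that lunes minimize $\det\Sigma$, in every dimension. The second disposes of the bodies for which $M$ is large. The third shows that for the other bodies $\Lambda(K)$ is asymptotically at most $v^n/\sqrt{\det\Sigma}$.

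\begin{Lem}\label{lem:det}
We have $\det\Sigma\ge(1+c\,\eps^2\cos^2w)\,D(w)$.
\end{Lem}

\proof In this proof we use coordinates in which $\Sigma$ is diagonal, with entries $1-N_i$, where $1>N_1\ge\dots\ge N_n\ge0$. Let $\tau=\sum N_i$. Integration by parts gives $\tau=\E[h\varphi(h)]/v>0$.

The event $\Omega=\{h(G)\le|g|\}$ is independent of $|G|^2+g^2$. Hence $\E[g^21_\Omega]=v(1+\tau)$. For $0\le\omega<1$ let
$$q(x)=(1-\omega)\sum_i\frac{N_i}{1-N_i}\,x_i^2.$$
As in the Neyman--Pearson lemma,
$$v(1+\omega\tau)=\E[(g^2-q(G))1_\Omega]\le\E(g^2-q(G))_+=\E\Big[\frac2\lambda e^{-\lambda q(G)/2}\Big].$$
The last equality follows by integrating \eqref{craig}. Computing the Gaussian integral, we get
\begin{equation}\label{NP}
v\le\sqrt{\det\Sigma}\ \E\Big[\frac2\lambda Q\Big],\qquad Q=\frac{\prod_i(1-tN_i)^{-1/2}}{1+\omega\sum_iN_i},\quad t=1-(1-\omega)\lambda\le\omega.
\end{equation}
For a lune of half-width $w_*$ and $\omega=\omega(w_*)$, formula \eqref{omega} shows that $q=h^2$, so \eqref{NP} is then an equality.

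\medskip
\noindent{\bf Case (1)}: $\tau\ge2$. Take $\omega=0$. Since $1+(\lambda-1)N_i\ge\lambda^{N_i}$, we have $Q\le1/\lambda$. As $\E\lambda^{-2}=3/8$,
$$\det\Sigma\ge\frac{16}9v^2\ge\frac{32}{3\pi^2}D(w)>1.08\,D(w).$$

\medskip
\noindent{\bf Case (2)}: $\tau<2$. Define $w_*$ by $D(w_*)=\det\Sigma$, and take $\omega=\omega(w_*)\ge1/3$. We have $\tau\le\log(1/D(w_*))$. The monotonicity of $\omega$ and $D$ gives the following upper bounds.
$$\begin{array}{c|cccc}
w_*&(0,\pi/6]&[\pi/6,\pi/4]&[\pi/4,\pi/3]&[\pi/3,\pi/2)\\ \hline
\omega&3/8&0.43&0.53&1\\
\tau&2&1.76&1.02&0.54
\end{array}$$
In each column
\begin{equation}\label{table}
(\omega^2+\omega/4)\tau^2\le15/16.
\end{equation}

Replace two entries $x,y$ of the list $(N_i)$ by the single entry $z=x+y-xy$. This preserves $\prod(1-N_i)$ and lowers the sum of the entries by $xy$. Put $s=\omega xy\le\omega\tau^2/4$. Then
$$(1-tx)(1-ty)=1-tz-t(1-t)xy\ge(1-tz)(1-s).$$
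This is clear for $t\le0$, and for $0\le t\le\omega$ it follows from $1-t\le1-tz$. Let $S\le1+\omega\tau\le2$ be the denominator of $Q$ before the replacement. By \eqref{table}, $2S-S^2-s\ge1/16$. Therefore
$$\Big(\frac{Q_{\rm old}}{Q_{\rm new}}\Big)^2\le\frac{(1-s/S)^2}{1-s}=1-\frac{s(2S-S^2-s)}{S^2(1-s)}\le1-\frac s{64}\le e^{-xy/192}.$$
The sum of the entries never grows, so we may repeat this until only $N_*=1-\det\Sigma$ is left. This is the list of the lune of half-width $w_*$, for which \eqref{NP} is an equality. Hence $w\le w_*e^{-(\tau-N_*)/384}$. Since $D/w$ increases,
\begin{equation}\label{det1}
\det\Sigma\ge D(w)\,e^{(\tau-N_*)/384}.
\end{equation}

Let $y_j=1-\prod_{2\le i\le j}(1-N_i)$. The ordering of the $N_i$ gives
\begin{equation}\label{det2}
\tau-N_*=\sum_{j\ge2}N_j\Big(1-\prod_{i<j}(1-N_i)\Big)\ge\sum_{j\ge2}(y_j-y_{j-1})y_j\ge\frac{y_n^2}2.
\end{equation}
On the other hand, Lemma \ref{lem:peak} with $\chi(z)=-z^2$, together with $D(w)\le\sin^2w$, shows that $1-N_1\ge(1+\zeta)D(w)$, where $\zeta=c\,\eps\cos w\le1$. If $y_n\le\zeta/4$, then
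$$\det\Sigma=(1-N_1)(1-y_n)\ge(1+\zeta/2)D(w).$$
If $y_n>\zeta/4$, the lemma follows from \eqref{det1} and \eqref{det2}. \qed

\begin{Lem}\label{lem:bigM}
There are absolute constants $M_0$ and $n_1$ such that $\Lambda(K)\le\frac34v^{n-1}$ whenever $M>M_0$ and $n\ge n_1$.
\end{Lem}

\proof The variable $W=2/\lambda=2\sin^2\phi$ has mean $1$, and $\exp(-\E W\log W)=2/e<3/4$. By continuity we can fix $j\in(0,2)$ and $\lambda_0>1$ so that $\exp(-\E W\log W)<3/4$ still holds when $W$ is the multiple of $\min\{\lambda,\lambda_0\}^{-j/2}$ with mean $1$. From now on $W$ is this variable. Since $(\E W^{1-1/n})^n\to\exp(-\E W\log W)$, we have $(\E W^{1-1/n})^n\le3/4$ for large $n$.

Suppose that $Z(\lambda)/W(\lambda)$ is non-increasing on $[1,\infty)$. Then $Z/v-W$ has mean zero and changes sign at most once, from plus to minus, while $W^{-1/n}$ is non-decreasing. By concavity,
$$\E(Z/v)^{1-1/n}-\E W^{1-1/n}\le\Big(1-\frac1n\Big)\E\big[W^{-1/n}(Z/v-W)\big]\le0.$$
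Thus \eqref{mink} gives $\Lambda(K)\le\frac34v^{n-1}$.

Otherwise, since $Z$ decreases, there is a number $\lambda\in[1,\lambda_0]$ with $-2\lambda Z'(\lambda)/Z(\lambda)<j$. We show that this bounds $M$. Let $\E_\lambda$ denote integration against the probability measure proportional to $e^{-\lambda h^2/2}d\gamma$. Integration by parts gives
$$j>-2\lambda\frac{Z'(\lambda)}{Z(\lambda)}=\lambda\E_\lambda h^2=\sum_{i=1}^n(1-\E_\lambda x_i^2),$$
and every summand is non-negative by (G2). Let $b'\in(0,b]$ be the maximum of $h_\perp$ on the unit sphere, attained at $e_2$, say. By \eqref{axis}, $h\ge b'|x_1|$ and $2h\ge h_\perp\ge b'|x_2|$. So
$$2-j\le\E_\lambda(x_1^2+x_2^2)\le5\,\E_\lambda h^2/b'^2\le10/b'^2.$$
Both $h_\perp$ and $h$ are $b'$-Lipschitz in $x'$, and $h_\perp$ does not depend on $x_1$. Hence (G4), applied to $h_\perp$ and $e^{-\lambda h^2/2}$, gives $|M-\E_\lambda h_\perp|\le\lambda b'^2\E_\lambda h$. Therefore
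$$M\le(2+\lambda b'^2)\E_\lambda h\le\sqrt2\Big(2+\frac{10\lambda_0}{2-j}\Big)=:M_0.$$
\qed

\begin{Lem}\label{lem:limit}
For every sequence of origin-symmetric convex bodies with $n\to\infty$ and $M\le M_0$,
$$\limsup\ v^{-n}\Lambda(K)\sqrt{\det\Sigma}\le1.$$
\end{Lem}

\proof Let $u$ be as in \eqref{rescale}, and let $\Gamma$ be the covariance matrix of $u\,d\gamma$. By \eqref{affine}, the quantity in question equals $\sqrt{\det\Gamma}\int(Ru)^nd\sigma$. With $B=1/\beta(1+M_0)$ we have $u\le B$ and, by \eqref{lip},
$$|u(x_1,x')-u(x_1,y')|\le Bh_\perp(x'-y').$$
Hence $\Gamma_{11}\le B$. The compression of $I-\Gamma$ to $e_1^\perp$ agrees with that of $I-\Sigma$, so it is positive semidefinite. Its trace is $-\E\langle G',\nabla_{x'}u\rangle\le BM_0$. Take $\kappa$ from Lemma \ref{lem:finite} and fix $s\in(1,1/\kappa)$.

Fix a small $\delta>0$. Choose orthonormal vectors $e_2,e_3,\dots$ in $e_1^\perp$ with $h_\perp(e_i)>\delta$ for as long as possible. By symmetry and convexity, $M\ge\delta\,\E\max_i|\langle G,e_i\rangle|$, where the maximum is over the chosen vectors. So the process stops after a number of steps bounded in terms of $\delta$. Thus there is $k=k(\delta)$ such that, in suitable coordinates, $h_\perp(x)\le\delta|x|$ on the span of $e_{k+1},\dots,e_n$.

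Let $u_k$ be the Gaussian average of $u$ over the last $n-k$ coordinates. By (G4), $\|u-u_k\|_2\le B\delta$. Also
$$\tau_k:=T(u-u_k)=\sum_{i>k}(1-\Gamma_{ii})\in[0,BM_0].$$
Lemma \ref{lem:sample} shows that $Ru=p+f$, where
$$p=Ru_k+\frac{\tau_k}{2n},\qquad\|f\|_{L^q(\sigma)}\le C\delta\,\frac qn\quad(1\le q\le n).$$

Let $\Gamma_k$ be the upper left $k\times k$ block of $\Gamma$. Pass to a subsequence along which the upper limit is attained and $\Gamma_k$, $\tau_k$ converge. For $y=z/\sqrt n$ with fixed $z\in\mathbb R^k$, formula \eqref{Rfinite} gives
$$Ru_k=1+\frac1{2n}\langle(I-\Gamma_k)z,z\rangle+O(n^{-2}).$$
Under $\sigma$, the density of $z$ is proportional to $(1-|z|^2/n)_+^{(n-k-2)/2}$ and tends to the standard Gaussian density. Lemma \ref{lem:finite} gives $I-\Gamma_k\le\kappa I$ (let $y\to0$), and also $p\le(1-|z|^2/n)^{-\kappa/2}e^{\tau_k/2n}$. By dominated convergence, for $t\in\{1,s\}$,
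$$\int p^{tn}d\sigma=e^{t\tau_k/2}\det\big(I-t(I-\Gamma_k)\big)^{-1/2}+o(1).$$
The positive eigenvalues of $I-\Gamma_k$ are at most $\kappa<1/s$, and by interlacing their sum is at most $1+BM_0$. So for large $n$ the integral $\int p^{sn}d\sigma$ is bounded by an absolute constant, independent of $k$. Lemma \ref{lem:binom} with $m=1$ now yields
$$\int(Ru)^nd\sigma\le e^{\tau_k/2}(\det\Gamma_k)^{-1/2}+C\delta+o(1).$$
The inequalities of Fischer and Hadamard give $\det\Gamma\le B$ and
$$\det\Gamma\le\det\Gamma_k\prod_{i>k}\Gamma_{ii}\le e^{-\tau_k}\det\Gamma_k.$$
Hence the upper limit is at most $1+C\delta$, and $\delta$ is arbitrary. \qed

\proof[{\bf Proof of Theorem \ref{th:high}}]
By Theorems \ref{th:local} and \ref{th:large} we may assume $\eps\ge\eps_0$ and $v\le v_0$. If $M>M_0$ and $n\ge n_1$, then Lemma \ref{lem:bigM} and \eqref{lunelow} give
$$\Lambda(K)\le\frac{3\pi}{4\sqrt6}\,\Lambda(L)<0.97\,\Lambda(L).$$
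Let $M\le M_0$. Since $\eps\cos w$ is bounded below, Lemma \ref{lem:det} gives $\det\Sigma\ge(1+c)D$. By Lemma \ref{lem:limit} and \eqref{lunelow},
$$\Lambda(K)\le(1+o(1))\frac{v^n}{\sqrt{\det\Sigma}}\le\frac{1+o(1)}{\sqrt{1+c}}\,\Lambda(L),$$
where $o(1)\to0$ as $n\to\infty$, uniformly in $K$. This proves \eqref{stable} for all large $n$. \qed

\medskip
The following part of the problem of \cite{DKY} is not settled here.

\medskip
\noindent{\bf Question.} Can one take $n_0=3$ in Theorem \ref{th:high}?

\end{document}
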